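\documentclass{article}
\usepackage[scale=0.8]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mn}{\mathcal{M}_n}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eone}{\mathbf{e}_1}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title{\textbf{Exact large deviations and planar scaling\\ for three self-critical percolation models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cerf and Forien defined three percolation models in a box of $\Z^d$ whose parameter is a function of the configuration, and proved that this parameter converges to $p_c$. We compute the exact exponential rate of both tails of its law, for the three models and in every dimension. The rates involve the decay of subcritical cluster sizes, the surface tension and an anisotropic Kelvin problem. In dimension two we also prove a quasi-polynomial lower bound on the partition function. It yields the speed of the convergence and the side from which $p_c$ is approached.
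\end{abstract}

\textbf{Keywords:} percolation, self-organized criticality, large deviations, surface tension

\textbf{Mathematics Subject Classification (2020):} 60K35, 60F10, 82B43

\section{Introduction}

This article sharpens the convergence theorem of Cerf and Forien \cite{CF} for their toy models of self-organized criticality. We first recall the models and state our main result, which replaces their upper and lower bounds by asymptotic equivalents.

\subsection{The models and the large deviation result}

Fix $d\ge2$. Let $\Lambda(n)=[-n/2,n/2)^d\cap\Z^d$, with inner boundary $\partial\Lambda(n)$, and let $\PP_p$ denote Bernoulli bond percolation. For a configuration in $\Lambda(n)$, write $C_{max}$ for a largest cluster, $\Mn$ for the set of vertices connected to $\partial\Lambda(n)$, and $B_n^b$ for the set of vertices whose cluster has size at least $n^b$. The three models correspond to
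\[
(i)\ F_n=|C_{max}|,\ 0<a<d;\qquad
(ii)\ F_n=|\Mn|,\ d-1<a<d;\qquad
(iii)\ F_n=|B_n^b|,\ 0<b<a<d.
\]
In each case one sets
\[
\varphi_n(t)=\exp(-t/n^a),\qquad p_n=\varphi_n(F_n),\qquad \mu_n(\omega)=\PP_{p_n(\omega)}(\omega)/Z_n,
\]
where $Z_n$ makes $\mu_n$ a probability measure. Theorem 1 of \cite{CF} states that, for small $\eps>0$ and large $n$,
\begin{equation}\label{old}
c\,n^v\ \le\ -\ln\mu_n\big(|p_n-p_c|>\eps\big)\ \le\ C\,n^v\ln n ,
\end{equation}
where $v$ is respectively $a\wedge(d-a/d)$, $d-1$ and $a\wedge(d-b/d)$. The logarithm is absent in case $(i)$.

Our rates involve three constants of Bernoulli percolation. For $0<p<p_c$, the first is
\[
\zeta(p)=\lim_{k\to\infty}-\frac1k\ln\PP_p\big(|C(0)|=k\big)\in(0,\infty),
\]
where $C(0)$ is the cluster of the origin in $\Z^d$ \cite[theorem 6.78]{G}. For $p_c<p<1$, the second is the surface tension $\tau_p$, a function on the unit sphere recalled in section \ref{sclassical}.

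To define the third, call \emph{foam} a function $u$ of bounded variation from $U=(0,1)^d$ to a finite set of integers. Its \emph{cells} are its level sets. Its \emph{energy} is $\int_{J_u}\tau_p(\nu_u)\,d\mathcal H^{d-1}$, where $J_u\subset U$ is the jump set and $\nu_u$ its normal. Let $\EE_p(\beta)$ be the infimum of the energy over the foams whose cells all have volume at most $\beta$. With $\theta(p)=\PP_p(|C(0)|=\infty)$, put
\begin{equation}\label{kappa}
\kappa(p)=\theta(p)^{1/d}\lim_{\beta\to0}\beta^{1/d}\,\EE_p(\beta).
\end{equation}
We shall see that this limit exists in $(0,\infty)$. It is the value of Kelvin's partition problem for the surface energy $\tau_p$, and we do not have a closed formula for it.

\begin{theorem}\label{T1}
Let $d\ge2$. For $0<p<p_c$ we have, in the three cases, as $n\to\infty$,
\[
-\ln\mu_n(p_n<p)\ \sim\ \zeta(p)\,\ln(1/p)\;n^a .
\]
For $p_c<p<1$ we have
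\[
-\ln\mu_n(p_n>p)\ \sim\
\begin{cases}
\kappa(p)\,\big(\ln(1/p)\big)^{-1/d}\;n^{d-a/d}&\text{in case }(i),\\[2pt]
2d\,\tau_p(\eone)\;n^{d-1}&\text{in case }(ii),\\[2pt]
\kappa(p)\;n^{d-b/d}&\text{in case }(iii).
\end{cases}
\]
\end{theorem}

In particular, $n^{-v}\ln\mu_n(|p_n-p_c|>\eps)$ has a finite negative limit for $0<\eps<p_c\wedge(1-p_c)$, and the logarithm in \eqref{old} is never needed.

\subsection{The convergence speed in the plane}

Take $d=2$, so that $p_c=1/2$. Let $\pi(r)$ be the critical probability that the origin is connected to distance $r$, and let $\xi(p)$ be Kesten's characteristic length (see section \ref{snear}). We introduce two scales. The first is $\ell_n^+=\min\{r\ge1:n^2\pi(r)\le n^a\}$. The second, $\ell_n^-$, is the least integer $r\ge1$ such that
\[
r^2\pi(r)\ge n^a\ \text{ in case }(i),\qquad nr\pi(r)\ge n^a\ \text{ in case }(ii),\qquad r^2\pi(r)\ge n^b\ \text{ in case }(iii).
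\]
Both lie between two positive powers of $n$. The model selects the smaller one.

\begin{theorem}\label{T2}
Let $d=2$. In each of the three cases there is $C<\infty$ such that $Z_n\ge\exp(-(\ln n)^C)$ for large $n$, and
\[
\mu_n\Big(\xi(p_n)\ge(\ell_n^+\wedge\ell_n^-)(\ln n)^{-C}\Big)\longrightarrow1 .
\]
Moreover, let $\delta>0$.
\begin{itemize}
\item[(a)] Along any sequence with $\ell_n^+\le n^{-\delta}\ell_n^-$, we have $n^{2-a}\theta(p_n)\to\ln2$ in $\mu_n$-probability. With probability tending to one, $p_n>1/2$ and $\ell_n^+/C\le\xi(p_n)\le C\ell_n^+$.
\item[(b)] Along any sequence with $\ell_n^-\le n^{-\delta}\ell_n^+$, with probability tending to one, $p_n<1/2$ and $\xi(p_n)\le C\ell_n^-$.
\end{itemize}
\end{theorem}

Since $\xi(p)$ is bounded by a power of $|p-1/2|^{-1}$ \cite{K}, there is $c>0$ such that $n^c(p_n-1/2)\to0$ in probability, for the three models and all parameters. The speed estimate of \cite[theorem 2]{CF} treats only case $(iii)$ with $b<d/(d+1)$, under a hypothesis on critical exponents.

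Cerf and Forien conjectured that $p_n$ tends to $p_c$ from above when $a$ exceeds the fractal dimension $d_f$ of critical clusters, and from below when $a<d_f$. In cases $(i)$ and $(ii)$, item (a) applies if $n^a$ exceeds $n^2\pi(n)$ by a power of $n$, and item (b) applies in the opposite situation. This proves the planar conjecture for these two models, in a form which does not require $d_f$ to exist. In case $(iii)$ the threshold is different: if $r^2\pi(r)=r^{d_f+o(1)}$, it lies at $a=2-b(2-d_f)/d_f$.

As an illustration, suppose that $\pi(r)=r^{-5/48+o(1)}$ and $\xi(p)=|p-1/2|^{-4/3+o(1)}$, as on the triangular lattice \cite{SW}. Away from the threshold, theorem \ref{T2} then gives $|p_n-1/2|=n^{-(c^+\wedge c^-)+o(1)}$, where
\[
c^+=\frac{36(2-a)}5,\qquad c^-=\frac{36a}{91},\quad \frac{36(a-1)}{43},\quad \frac{36b}{91}\quad\text{respectively}.
\]
At the threshold we only bound $|p_n-1/2|$ from above. We do not determine the speed when $d\ge3$.

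\subsection{Related results}

\paragraph{Self-critical models.}
The notion of self-organized criticality is due to Bak, Tang and Wiesenfeld \cite{BTW}. A feedback from the configuration to the parameter was analysed by Cerf and Gorny \cite{CG} for the Curie--Weiss model and by Forien \cite{Fo} for the planar Ising model. For the three models above, we know of no improvement on \cite{CF}.

\paragraph{Large deviations in percolation.}
The constant $\zeta$ and the concatenation of clusters go back to Kunz and Souillard \cite{KS}. Surface order deviations are described by the Wulff theory \cite{ACC,C00,C06}, which includes large deviation principles for the partition into macroscopic clusters \cite{C00,CP}. Our lemmas \ref{Lbuild}, \ref{Linter} and \ref{Lextract} concern a bounded number of cells. They follow the method of those works, and we prove them in order to have the precise form we need in all dimensions.

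\paragraph{Cluster sizes near the critical point.}
The order of magnitude of large planar clusters is known from \cite{K,BCKS99,BCKS01}. Van den Berg and Conijn \cite{BC} showed that the rescaled size of the largest critical cluster falls in any given interval with probability bounded away from zero. To bound $Z_n$, one has to hit a single prescribed integer.

\paragraph{Our approach.}
For theorem \ref{T1}, we let the number of cells tend to infinity, and we show that prescribing the exact value of $F_n$ does not change the rates. The stretched exponential bounds on $Z_n$ from \cite{CF} suffice there. For theorem \ref{T2}, we keep their idea of a surgery and their recursive way of trimming a cluster. Their cuts have polynomial size, whereas the geometry of planar percolation provides cuts of polylogarithmic size.

\subsection{Heuristics for the rates}

The event $p_n\approx p$ asks percolation with parameter $p$ to produce $F_n\approx n^a\ln(1/p)$. Below $p_c$ this value is too large, and each counted vertex costs $\zeta(p)$. Above $p_c$ it is too small. In case $(ii)$ the remedy is a closed wall along the $2d$ faces of the box. In the other cases the whole box must be divided into cells. A cell of volume $V$ carries a cluster of size about $\theta(p)V$, whence the factor $\theta(p)^{1/d}$ in \eqref{kappa}.

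\subsection{Outline of the article}

Section \ref{sdef} fixes notation and collects the tools. Section \ref{sfoam} computes the cost of having only small clusters above $p_c$. Theorem \ref{T1} is proved in section \ref{sT1} and theorem \ref{T2} in section \ref{sT2}.

\section{Definitions and notations}\label{sdef}

\subsection{Conventions}

Configurations are extended to $\Z^d$ when convenient. The clusters of a box $B$ are those of the configuration restricted to $B$, and $C_{max}(B)$ is a largest one. By default $B=\Lambda(n)$. Lattice distances and diameters refer to the supremum norm. We write $\omega^e$ and $\omega_e$ for $\omega$ with the edge $e$ opened or closed. The positive constants $c,C$ change from line to line. They may depend on $d,a,b$ and, except in section \ref{sT2}, on $p$.

\subsection{Classical supercritical estimates}\label{sclassical}

Let $p_c<p<1$, and drop $p$ from $\theta$, $\tau$ and $\EE$. For every $\eta>0$ and large $K$,
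\begin{equation}\label{pisz}
\PP_p\big(|C_{max}(\Lambda(K))|<(\theta-\eta)K^d\big)\le e^{-c(\eta)K^{d-1}}.
\end{equation}
This is \cite[theorem 1.2]{P} combined with \cite{GM} for $d\ge3$, and \cite[theorem 1]{CM} for $d=2$.

A \emph{slab} of direction $\nu$, side $r$ and half-height $h$ is a set $S=\{x+y\nu:x\in D,\ |y|\le h\}$, where $\nu$ is a unit vector and the base $D$ is a closed $(d-1)$-dimensional cube of side $r$ orthogonal to $\nu$. A \emph{crossing} of $S$ is a curve in $S$ which runs along open edges from the top $\{y=h\}$ to the bottom $\{y=-h\}$. The slab is \emph{blocked} if it has no crossing. The surface tension is a continuous positive function $\tau$, invariant under the lattice symmetries, such that for slabs of direction $\nu$,
\begin{equation}\label{tension}
r^{1-d}\ln\PP_p(S\text{ is blocked})\longrightarrow-\tau(\nu)\qquad\text{as }h\to\infty\text{ and }h/r\to0 .
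\end{equation}
See \cite[chapter 11]{C06}. One may equivalently require the closed separating surface to be attached to the rim of $D$, since this only needs $O(hr^{d-2})$ more closed edges.

\subsection{Changing edges and changing the parameter}

\begin{lemma}\label{Lflip}
Let $E$ be a set of at most $N$ edges and let $1\le j\le N$. If every configuration of an event $\mathcal A$ can be brought into $\mathcal B$ by changing at most $j$ edges of $E$, then
\[
\PP_p(\mathcal A)\le\Big(\frac{eN}{jp(1-p)}\Big)^j\,\PP_p(\mathcal B).
\]
\end{lemma}
\begin{proof}
There are at most $(eN/j)^j$ possible sets of changed edges. Flipping a given one multiplies probabilities by at least $(p(1-p))^j$.
\end{proof}

\begin{lemma}\label{Lthin}
Let $0<q\le p\le1$ and let $t\ge0$ be an integer. Put $m=\lceil n^b\rceil$ in case $(iii)$ and $m=0$ otherwise. Then
\[
\PP_q(F_n=t)\ge(q/p)^t\,\PP_p(F_n=t),\qquad \PP_q(F_n\ge t)\ge(q/p)^{t+m}\,\PP_p(F_n\ge t).
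\]
\end{lemma}
\begin{proof}
Obtain $\PP_q$ from $\PP_p$ by keeping each open edge with probability $q/p$. This cannot increase $F_n$. If $F_n=t$, it suffices to keep a spanning forest of the $t$ counted vertices. If $F_n\ge t$, some open forest with at most $t+m$ edges already ensures $F_n\ge t$.
\end{proof}

\section{Geometrical interlude: the cost of a foam}\label{sfoam}

\subsection{Main result}

Throughout this section $p_c<p<1$. Let $V_m$ be the number of vertices of $\Lambda(n)$ in clusters of size at least $m$.

\begin{lemma}\label{Lfoam}
The limit \eqref{kappa} exists in $(0,\infty)$. If $m\to\infty$, $m=o(n^d)$ and $0\le t=o(n^d)$, then
\[
-\ln\PP_p(V_m\le t)\sim\kappa(p)\,n^d\,m^{-1/d}.
\]
\end{lemma}

For $t=0$ the event is $\{|C_{max}|<m\}$. We first study
\[
\mathcal A_L(\beta)=\big\{|C_{max}(\Lambda(L))|\le\theta\beta L^d\big\}
\]
for fixed $\beta$. After a translation, the vertices of $\Lambda(L)$ are the centres of the unit cubes which tile $LU$.

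\subsection{Building a foam}

\begin{lemma}\label{Lbuild}
For $0<\beta<\beta'$, we have $\liminf_{L\to\infty}L^{1-d}\ln\PP_p(\mathcal A_L(\beta'))\ge-\EE(\beta)$.
\end{lemma}
\begin{proof}
By \cite{BCG}, every foam is an $L^1$ limit of foams with values in the same set and with polyhedral jump sets, whose energies converge to its own. Given $\eps>0$, we may therefore take a polyhedral foam $u$ of energy at most $\EE(\beta)+\eps$ whose cells have volume less than some $\beta''<\beta'$. Finitely many hyperplanes cut $U$ into polytopes on which $u$ is constant. Let $\Sigma$ be the union of the closed facets which separate different values. In their relative interiors, choose finitely many disjoint closed $(d-1)$-cubes $D_j$ such that the closure $\Sigma'$ of $\Sigma\setminus\bigcup D_j$ has area at most $\eps$.

Let $S_j$ be the slab with base $LD_j$ and half-height $\sqrt L$. Let $\mathcal W$ be the event that all the $S_j$ are blocked, and that all the edges meeting $L\Sigma'$ or the lateral boundary of some $S_j$ are closed. There are at most $C\eps L^{d-1}+O(L^{d-3/2})$ such edges. By \eqref{tension} and the FKG inequality, for large $L$,
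\[
\ln\PP_p(\mathcal W)\ge-(\EE(\beta)+C\eps)L^{d-1}.
\]
On $\mathcal W$, an open path which enters a slab leaves it through the same face, top or bottom. For large $L$ the function $u(\cdot/L)$ is constant on that face. Outside the slabs, the path does not meet $L\Sigma$. Thus every cluster lies in a single dilated cell, apart from $O(L^{d-1/2})$ vertices.

Fix $R$ so large that $\PP_p(|C(0)|\ge R)$ is close to $\theta$. By the law of large numbers, with probability tending to one, every dilated cell contains at most $\theta\beta''L^d$ vertices whose cluster in $\Z^d$ has size at least $R$. This event is decreasing, and together with $\mathcal W$ it implies $\mathcal A_L(\beta')$ for large $L$. We conclude with the FKG inequality.
\end{proof}

\subsection{The cost of an interface}

The next statement is a variant of Cerf's interface lemma \cite{C06}. The two \emph{halves} of a slab are its parts $\{y>0\}$ and $\{y<0\}$. For a slab $S$ of side $r$, let $\mathrm{Sep}(S,\delta)$ be the event that some set $X$ of at most $\delta r^d$ vertices has the following property: for every crossing of $S$, there is a half of $S$ in which all the vertices of that crossing belong to $X$. This event depends only on the edges meeting $S$.

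\begin{lemma}\label{Linter}
Fix $\nu$ and $\eps>0$. For every small enough $\rho>0$ there is $\delta>0$ such that all slabs $S$ of direction $\nu$, large side $r$ and half-height $\rho r$ satisfy
\[
\PP_p\big(\mathrm{Sep}(S,\delta)\big)\le\exp\big(-(1-\eps)\tau(\nu)r^{d-1}\big).
\]
\end{lemma}
\begin{proof}
By \eqref{tension}, for small $\rho$ and large $r$, the slab is blocked with probability at most $\exp(-(1-\eps/2)\tau(\nu)r^{d-1})$. Consider the layers $\{i\le y<i+1\}$ of $S$, for integers $i$ with $2\le|i|\le\rho r-2$. Each has $O(r^{d-1})$ vertices, and every crossing has a vertex in each of them.

On $\mathrm{Sep}(S,\delta)$, each half contains a layer with at most $2(\delta/\rho)r^{d-1}$ vertices of $X$. Closing the edges at these vertices blocks $S$. We sum over the two layers and apply lemma \ref{Lflip}:
\[
\PP_p\big(\mathrm{Sep}(S,\delta)\big)\le r^2\,(C\rho/\delta)^{C(\delta/\rho)r^{d-1}}\,\PP_p(S\text{ is blocked}).
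\]
It remains to take $\delta/\rho$ small.
\end{proof}

\subsection{Extracting a foam}

\begin{lemma}\label{Lextract}
For $\beta>0$, along the integers $L=N^4$, we have $\limsup L^{1-d}\ln\PP_p(\mathcal A_L(\beta))\le-\EE(\beta)$.
\end{lemma}
\begin{proof}
Write $\mathcal A_L=\mathcal A_L(\beta)$ and pass to a subsequence which realizes the upper limit. By lemma \ref{Lbuild}, $\PP_p(\mathcal A_L)\ge e^{-CL^{d-1}}$. Divide $\Lambda(L)$ into $N^d$ blocks of side $K=N^3$, and note that $N^d=o(L^{d-1})$.

\step{Good cubes:}
For a cube $B$, let $\mathcal L(B)$ be the union of its clusters which touch $\partial B$ or have at least $|B|^{1/2}$ vertices. Call $B$ \emph{$\eta$-good} if
\[
|C_{max}(B)|\ge(\theta-\eta)|B|\qquad\text{and}\qquad|\mathcal L(B)|\le(\theta+\eta)|B|.
\]
For $\eta\le\theta/2$ and large $B$, this implies $|\mathcal L(B)\setminus C_{max}(B)|\le2\eta|B|$.

A cube of side $K$ or $2K$ is $\eta$-bad with probability at most $e^{-c(\eta)K^{d-1}}$. For the first condition this is \eqref{pisz}. For the second, fix $R$ with $\PP_p(|C(0)|\ge R)\le\theta+\eta/2$. All but $o(|B|)$ vertices $x$ of $\mathcal L(B)$ satisfy $|C(x)|\ge R$. These events have a finite range of dependence, so Hoeffding's inequality gives a bound $e^{-c(\eta)|B|}$.

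Call a pair of adjacent blocks \emph{broken} if their largest clusters are not connected in $\Lambda(L)$. Let $\eta_0=2^{-d-3}\theta$, and let $B'$ be a cube made of $2^d$ blocks which contains the pair. If the two blocks and $B'$ are $\eta_0$-good, both largest clusters are too big to fit in $\mathcal L(B')\setminus C_{max}(B')$, so the pair is not broken. Hence $MN^{d-1}$ broken pairs give at least $cMN^{d-1}$ disjoint bad cubes. This has probability at most $4^{N^d}e^{-cML^{d-1}}$. Similarly, for fixed $\eta$, the probability that more than $\eta N^d$ blocks are $\eta$-bad is at most $2^{N^d}e^{-c(\eta)\eta NL^{d-1}}$.

We can therefore fix $M$ and a sequence $\eta_L\to0$ such that the following event has probability at least $\PP_p(\mathcal A_L)/2$: the event $\mathcal A_L$ occurs, at most $MN^{d-1}$ pairs are broken, and at most $\eta_LN^d$ blocks are $\eta_L$-bad. We work on this event.

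\step{The limiting foam:}
Merge the clusters into groups of at most $\theta\beta L^d$ vertices, as long as possible. At most one group ends with $\theta\beta L^d/2$ vertices or fewer, so there are at most $q=\lceil2/(\theta\beta)\rceil+1$ groups. We regard the groups as colours, and give each block the colour of its largest cluster. After rescaling, this defines a foam. Among the $q^{N^d}$ possibilities, some deterministic foam $u_L$ is obtained on a subevent $\mathcal A_L'$ with
\begin{equation}\label{pigeon}
\PP_p(\mathcal A_L')\ge e^{-o(L^{d-1})}\,\PP_p(\mathcal A_L).
\end{equation}
The jump set of $u_L$ has area at most $M$, and its cells have volume at most $\eta_L+\theta\beta/(\theta-\eta_L)$. By compactness in $BV$ \cite[theorem 3.23]{AFP}, a subsequence converges in $L^1$ to a foam $u$ with cells of volume at most $\beta$. The energy of $u$ is thus at least $\EE(\beta)$.

Let $Y$ be the union of the $\eta_L$-bad blocks and of the sets $\mathcal L(B)\setminus C_{max}(B)$ over the other blocks. On $\mathcal A_L'$ we have $|Y|\le3\eta_LL^d$. Every vertex $x\notin Y$ on an open path of diameter greater than $K$ has colour $u_L(x/L)$.

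\step{Covering the jump set:}
Let $\lambda$ be the finite measure $\tau(\nu_u)\mathcal H^{d-1}$ on $J_u$, and fix $\eps\in(0,1)$. For $x\in J_u$, take $\rho\le1$ and $\delta$ from lemma \ref{Linter} with $\nu=\nu_u(x)$. Let $S(x,r)$ be homothetic slabs of this direction, centred at $x$, with side $r$ and half-height $\rho r$. The structure theory of $BV$ functions \cite[sections 3.5--3.7]{AFP} gives two properties at $\mathcal H^{d-1}$-almost every $x\in J_u$, as $r\to0$. First, $r^{1-d}\lambda(S(x,r))\to\tau(\nu_u(x))$. Second, outside a set of volume $o(r^d)$, the function $u$ equals a constant $u^+(x)$ on the upper half of $S(x,r)$ and a different constant $u^-(x)$ on the lower half.

We apply Vitali's covering theorem for Hausdorff measures \cite[theorem 1.10]{Fa} to the small slabs of this kind. They satisfy $\lambda(S)\ge c\,(\operatorname{diam}S)^{d-1}$ and $\lambda$ is finite, so a disjoint family of them covers almost all of $J_u$. We obtain finitely many disjoint slabs $S_j\subset U$, with data $\nu_j,r_j,\delta_j,u_j^\pm$, such that
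\[
\sum_j\tau(\nu_j)r_j^{d-1}\ge(1-\eps)\EE(\beta),
\]
and such that the exceptional set in $S_j$ has volume at most $\delta_jr_j^d/2$.

\step{Conclusion:}
Let $X_j$ consist of $Y$, of the vertices $x$ in the upper half of $LS_j$ with $u_L(x/L)\ne u_j^+$, and of those in the lower half with $u_L(x/L)\ne u_j^-$. On $\mathcal A_L'$, for large $L$, we have $|X_j|\le\delta_j(r_jL)^d$. A crossing of $LS_j$ has a single colour, which differs from $u_j^+$ or from $u_j^-$. In the corresponding half, all its vertices lie in $X_j$.

So $\mathcal A_L'$ implies all the events $\mathrm{Sep}(LS_j,\delta_j)$, which are independent for large $L$. Lemma \ref{Linter} gives $\ln\PP_p(\mathcal A_L')\le-(1-\eps)^2\EE(\beta)L^{d-1}$, and \eqref{pigeon} finishes the proof.
\end{proof}

\subsection{Letting the number of cells grow}

\begin{proof}[Proof of lemma \ref{Lfoam}]
Let $\beta<\beta_0$ and $s=(\beta/\beta_0)^{1/d}$. Restricting a foam to $\lfloor1/s\rfloor^d$ disjoint cubes of side $s$ gives $\EE(\beta)\ge\lfloor1/s\rfloor^ds^{d-1}\EE(\beta_0)$. Hence $\beta^{1/d}\EE(\beta)$ tends to its supremum as $\beta\to0$. A cubic grid shows that this supremum is at most $d\tau(\eone)$. It is positive because $\EE(1/2)>0$, by the relative isoperimetric inequality in $U$.

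For the lower bound on the probability, fix $\beta<\beta'$ and let $L$ be the largest integer with $\theta\beta'L^d<m$. Cover $\Lambda(n)$ by $\lceil n/L\rceil^d$ disjoint cubes of side $L$. Close the edges between them and require a translate of $\mathcal A_L(\beta')$ in each. By lemma \ref{Lbuild},
\[
-\ln\PP_p(V_m=0)\le(1+o(1))\,n^dm^{-1/d}(\theta\beta')^{1/d}\big(\EE(\beta)+C\big),
\]
with $C$ independent of $\beta$ and $\beta'$. Let $\beta'\downarrow\beta$, then $\beta\to0$.

For the upper bound, let $L$ be the least fourth power with $\theta\beta L^d\ge m$, and place $J=\lfloor n/L\rfloor^d$ disjoint cubes of side $L$ in $\Lambda(n)$. If $V_m\le t$, at most $t/m=o(J)$ of them contain a cluster of size at least $m$. Thus $\PP_p(V_m\le t)\le2^J\,\PP_p(\mathcal A_L(\beta))^{J-o(J)}$. By lemma \ref{Lextract},
\[
-\ln\PP_p(V_m\le t)\ge n^dm^{-1/d}\big((\theta\beta)^{1/d}\EE(\beta)-o(1)\big).
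\]
Let $\beta\to0$.
\end{proof}

\section{Proof of theorem \ref{T1}}\label{sT1}

In this section $t=t_n$ is an integer sequence with $t\sim An^a$ for some $A>0$.

\subsection{The rate in the subcritical phase}

\begin{lemma}\label{Lsub}
For $0<p<p_c$, in the three cases, $-\ln\PP_p(F_n\ge t)$ and $-\ln\PP_p(F_n=t)$ are equivalent to $\zeta(p)t$.
\end{lemma}
\begin{proof}
\textbf{Upper bound:}
If $F_n\ge t$, there are $j$ vertices whose clusters together contain at least $t$ vertices, where $j$ is respectively $1$, $|\partial\Lambda(n)|$ and $\lceil t/n^b\rceil$. In all cases $j\ln n=o(t)$. Explore the clusters of $j$ given vertices one after the other. The size of their union is stochastically dominated by a sum of $j$ independent copies of $|C(0)|$. So, for $0<\lambda<\zeta(p)$,
\[
\PP_p(F_n\ge t)\le n^{dj}\,\mathbb E_p\big[e^{\lambda|C(0)|}\big]^j\,e^{-\lambda t}=e^{-\lambda t+o(t)}.
\]

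\step{Construction of rods:}
For a finite connected subgraph $G$ of $\Z^d$, let $w(G)$ be the probability that $G$, with exactly its edges, is an open cluster. If two vertex-disjoint graphs $G,G'$ are joined by one edge, the resulting graph has weight at least $p\,w(G)w(G')$.

Fix $\eps\in(0,1)$. Let $\mathcal G$ be the family of connected graphs with $k$ vertices whose lexicographically first and last vertices are $0$ and $y$. There are at most $(2k)^d$ possible values of $y$. By the definition of $\zeta$, we can thus fix $k$ and $y$ such that
\[
p\sum_{G\in\mathcal G}w(G)\ge e^{-(\zeta(p)+\eps)k}.
\]
A \emph{rod} issued from $x$ is a chain of translated pieces, taken alternately from $\mathcal G$ and from its image under $(x_1,x')\mapsto(x_1,-x')$. An edge of direction $\eone$ joins $x$ to the start of the first piece, and the end of each piece to the start of the next. The pieces occupy prescribed disjoint ranges of the first coordinate. The rod stays within distance $2k$ of the line $x+\mathbb R\eone$.

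\step{Lower bound:}
Distribute $j=\lfloor(1-\eps)t/k\rfloor$ pieces among $O(1+t/n)=o(n^{d-1})$ rods, each with at most $n/(3k)$ pieces. Issue the rods from the points of $\{0\}\times(5k\Z)^{d-1}$ closest to the origin. These points can be connected in $\{x_1=0\}$ using $o(t)$ vertices. Since $t=o(n^d)$, they belong to a deterministic tree $T$ with exactly $t-jk$ vertices, contained in $\{x_1\le0\}$ and in $\Lambda(n)\setminus\partial\Lambda(n)$.

The tree and the rods form a connected graph with $t$ vertices which avoids $\partial\Lambda(n)$. Different choices of pieces give different graphs, all containing $T$. Also $w(T)\ge e^{-C|T|}$. Therefore, with probability at least
\[
\exp\big(-(\zeta(p)+\eps)t-C(\eps t+k)\big),
\]
one of these graphs is a cluster. Given this cluster, with probability tending to one no other has more than $(\ln n)^2$ vertices. Then $F_n=t$ in cases $(i)$ and $(iii)$.

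In case $(ii)$, use $t-|\partial\Lambda(n)|\sim t$ in place of $t$. Let $T$ contain a neighbour of $\partial\Lambda(n)$, which is possible since $n=o(t)$. Then open one edge from $T$ to $\partial\Lambda(n)$ and close all the other edges touching $\partial\Lambda(n)$. This gives $|\Mn|=t$, at a cost $e^{O(n^{d-1})}=e^{o(t)}$ by lemma \ref{Lflip}. Finally let $\eps\to0$.
\end{proof}

\subsection{The rate in the supercritical phase}

We use lemma 1 of \cite{CF}: if $G$ is a finite connected subgraph of $\Z^d$, $z\in G$ and $1\le k\le|G|$, one can delete at most $C|G|^{(d-1)/d}$ edges so that the component of $z$ has exactly $k$ vertices.

\begin{lemma}\label{Lexact}
Let $p_c<p<1$. Let $B$ be a cube of large side $N$, and let $z\in B$, $1\le k\le\theta N^d/2$ and $4^d\le m\le N^d$. With probability at least $\exp(-CN^dm^{-1/d}\ln N)$, the cluster of $z$ in $B$ has exactly $k$ vertices and all the other clusters of $B$ have fewer than $m$.
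\end{lemma}
\begin{proof}
By \eqref{pisz}, $|C_{max}(B)|\ge k$ with probability at least $1/2$. Open at most $dN$ edges to join $z$ to this cluster. Close $O(N^{d-1})$ edges to bring the cluster of $z$ to size $k$. Outside that cluster, close the edges which cross a grid of mesh $\lceil m^{1/d}\rceil-1$. We have changed $O(N^dm^{-1/d})$ edges, and lemma \ref{Lflip} applies.
\end{proof}

\begin{lemma}\label{Lsuper}
For $p_c<p<1$, both $-\ln\PP_p(F_n\le t)$ and $-\ln\PP_p(F_n=t)$ are equivalent to $\kappa(p)n^dt^{-1/d}$ in case $(i)$, to $2d\tau_p(\eone)n^{d-1}$ in case $(ii)$, and to $\kappa(p)n^{d-b/d}$ in case $(iii)$.
\end{lemma}
\begin{proof}
Let $B\subset\Lambda(n)\setminus\partial\Lambda(n)$ be a cube of side $N=\lceil(2t/\theta)^{1/d}\rceil$, with a vertex $z$ joined to $\partial\Lambda(n)$ by an edge $e$.

\step{Cases $(i)$ and $(iii)$:}
Lemma \ref{Lfoam} gives the asymptotics of $\PP_p(F_n\le t)$. Put $m=t$ in case $(i)$ and $m=\lceil n^b\rceil$ in case $(iii)$. We have $F_n=t$ if three independent events occur: the edges leaving $B$ are closed, the event of lemma \ref{Lexact} holds with $k=t$, and all the clusters of $\Lambda(n)\setminus B$ have fewer than $m$ vertices. The third has probability at least $\PP_p(V_m=0)$. The logarithmic cost of the first two is $O(tm^{-1/d}\ln n)=o(n^dm^{-1/d})$.

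\step{Case $(ii)$, upper bound:}
Against the middle of each face of the box, on the inner side, place a slab of side $r=(1-\eps)n$ and half-height $\rho r$. For small $\rho$ these $2d$ slabs are far apart. All the vertices of their crossings belong to $\Mn$. If $|\Mn|\le t=o(n^d)$, the events of lemma \ref{Linter} therefore occur in all the slabs, with $X=\Mn$. By independence,
\[
\ln\PP_p(|\Mn|\le t)\le-2d(1-\eps)^d\tau(\eone)n^{d-1}.
\]

\step{Case $(ii)$, lower bound:}
Now take the $2d$ slabs of half-height $\ln n$ lying against the whole faces. If they are blocked, $\Mn$ is contained in their union, so $|\Mn|=O(n^{d-1}\ln n)<t$. By \eqref{tension} and the FKG inequality,
\[
\ln\PP_p(|\Mn|<t)\ge-(2d\tau(\eone)+o(1))n^{d-1}.
\]
Let $M'\le|\Mn|$ be the value of $|\Mn|$ after closing all the edges touching $B$. Condition on the other edges, with $M'<t$. We have $|\Mn|=t$ if $e$ is the only open edge leaving $B$ and the event of lemma \ref{Lexact} holds with $k=t-M'$ and $m=N^d$. The additional logarithmic cost is $O(N^{d-1}\ln n)=o(n^{d-1})$.
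\end{proof}

\subsection{Proof of the large deviation result}

\begin{proof}[Proof of theorem \ref{T1}]
Cerf and Forien show that $Z_n\le1$ and prove the following bounds \cite[lemmas 8, 11, 14, 15]{CF}. In cases $(i)$ and $(ii)$, $|\ln Z_n|=O(n^{a-a/d}\ln n)$. In case $(iii)$, $|\ln Z_n|$ is both $O(n^b)$ and $O(n^{\gamma}\ln n)$, with $\gamma=(1-\frac{a-b}d)\vee(a-\frac ad)$. Hence $\ln Z_n$ is negligible at each of the speeds in the theorem. Moreover,
\begin{equation}\label{law}
\mu_n(F_n=t)=\PP_{\varphi_n(t)}(F_n=t)/Z_n .
\end{equation}

Let $p<p_c$ and $t=\lfloor n^a\ln(1/p)\rfloor+1$, so that $\{p_n<p\}=\{F_n\ge t\}$ and $pe^{-1/n^a}\le\varphi_n(t)<p$. By \eqref{law}, lemma \ref{Lthin} and the monotonicity of $F_n$,
\[
e^{-t/n^a}\,\PP_p(F_n=t)\le Z_n\,\mu_n(p_n<p)\le(n^d+1)\,\PP_p(F_n\ge t).
\]
We conclude with lemma \ref{Lsub}.

Let $p>p_c$ and $t=\lceil n^a\ln(1/p)\rceil-1$, so that $\{p_n>p\}=\{F_n\le t\}$ and $\varphi_n(t)=p+O(n^{-a})$. Comparing the two product measures edge by edge, we get
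\[
e^{-Cn^{d-a}}\,\PP_p(F_n=t)\le Z_n\,\mu_n(p_n>p)\le(n^d+1)\,\PP_p(F_n\le t).
\]
The term $n^{d-a}$ is negligible in the three cases (in case $(ii)$ because $a>1$). We conclude with lemma \ref{Lsuper}.
\end{proof}

\section{Proof of theorem \ref{T2}}\label{sT2}

From now on $d=2$, and all the constants are uniform in $p\in[1/4,3/4]$.

\subsection{Classical near-critical estimates}\label{snear}

For $p<1/2$, let $\xi(p)$ be the least $r$ such that $[0,r]^2$ has an open horizontal crossing with probability at most $\eps_0$, a small fixed constant. Set $\xi(1-p)=\xi(p)$ and $\xi(1/2)=\infty$. Put $s(r)=r^2\pi(r)$. A vertex has an \emph{$r$-arm} if it is connected in $\Z^2$ to distance $r$. We use the following known facts.

\begin{itemize}
\item[(A1)] For $r\le\xi(p)$, a rectangle of width $r$ and length at most $4r$ is crossed lengthwise by an open path with probability at least $c$. The same holds for closed dual paths.
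\item[(A2)] For $p<1/2$, the probability of an $R$-arm is at most $Ce^{-cR/\xi(p)}$. For $p>1/2$ this holds for closed dual arms, and $\theta(p)\asymp\pi(\xi(p))$.
\item[(A3)] There is $\alpha\in(0,1/2]$ such that $c(r/R)^{1/2}\le\pi(R)/\pi(r)\le C(r/R)^\alpha$ for all $1\le r\le R$.
\item[(A4)] Let $r\le\xi(p)$ and let $B$ be a square of side $2r$. If $X$ is $|C_{max}(B)|$, or the number of vertices of $B$ with an $r$-arm, then $\PP_p(X\ge xs(r))\le Ce^{-cx}$ for all $x>0$.
\item[(A5)] For $r\le\xi(p)$, with probability at least $c$, a square of side $r$ has a cluster of size at least $cs(r)$ which touches its four sides.
\end{itemize}

For (A1)--(A3), see \cite{K,N} and \cite[section 2]{BC}. For (A4), see \cite[section 6]{BCKS99} and \cite{BCKS01}; the exponential tail of $|C_{max}(B)|$ also follows from the bound on its mean, by \cite[theorem 2.2]{H}. Fact (A5) is \cite[theorem 3]{BC} combined with (A1) and the FKG inequality.

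By (A3), the inequalities defining $\ell_n^\pm$ are equalities up to constant factors at $r=\ell_n^\pm$. Also, for $r\le R$,
\begin{equation}\label{growth}
s(r)\le C(r/R)^{3/2}s(R),\qquad r\pi(r)\le C(r/R)^{1/2}R\pi(R).
\end{equation}

\subsection{Typical cluster sizes}

Fix $D\ge2$ and put
\[
k=\lceil(\ln n)^D\rceil,\qquad \ell=n\wedge\xi(p).
\]
An event is \emph{likely} if it fails with probability at most $e^{-ck}$ for large $n$. A union bound over polynomially many such events preserves this property. We call $p$ \emph{high} if $p>1/2$ and $\xi(p)\le n/k^3$.

\begin{lemma}\label{Ltyp}
The following properties of the configuration in $\Lambda(n)$ are likely.
\begin{itemize}
\item[(a)] Let $r\le\ell$ and $j\ge1$. A cluster of diameter at most $jr$ has size at most $Cj^2ks(r)$. The clusters of diameter at least $2r$ have total size at most $Ckn^2\pi(r)$. At most $Cjk\,nr\pi(r)$ vertices of $\Mn$ are within distance $jr$ of $\partial\Lambda(n)$.
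\item[(b)] If $p$ is not high, all the clusters have diameter at most $k^3\ell$.
\item[(c)] If $p$ is high, exactly one cluster, called the giant, has diameter at least $2k\ell$. It is the largest cluster and it touches $\partial\Lambda(n)$. Both the giant and $\Mn$ have size $(1+O(1/k))\theta(p)n^2$.
\item[(d)] Let $r\le n/k$, with $r\le\xi(p)$ or $p\ge1/2$. Then $|\Mn|\ge cnr\pi(r)$, and at least $cn^2\pi(r)$ vertices lie in clusters of size at least $cs(r)$.
\item[(e)] Let $r\le\ell$ and $kr\le R\le n$. At least $c(R/r)^2$ clusters are contained in $\Lambda(R)$, have diameter at most $3r$ and have size at least $cs(r)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) It is likely that $X\le ks(r)$ for all the variables of (A4) with $r\le\ell$ and $B$ meeting $\Lambda(n)$. A cluster of diameter less than $2r$ fits in one such square. In a cluster of diameter at least $2r$, every vertex has an $r$-arm. Covering by squares gives the first two claims.

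A vertex of $\Mn$ at distance at least $\rho$ from the boundary has a $\rho$-arm. So the distances in $[r,jr]$ contribute at most $Cjk\,nr\pi(r)$. For $2^i\le r$, the distances in $[2^i,2^{i+1})$ contribute at most $Ckn2^i\pi(2^i)$. We sum these terms with \eqref{growth}, and the boundary itself adds at most $4n$.

\medskip\noindent
(b) For $p<1/2$ this follows from (A2). Otherwise $k^3\ell\ge n$.

\medskip\noindent
(c) Put $R=k\xi(p)$. By (A2), it is likely that the box contains no closed dual path of diameter $R$ or more. The box is then crossed by an open path. Two distinct clusters of diameter at least $2R$ would be separated by such a dual path. So the giant exists, is unique and touches the boundary.

Let $N$ count the vertices of $\Lambda(n)$ with a $2R$-arm. At distance more than $2R$ from the boundary, these vertices are exactly those of the giant, and exactly those of $\Mn$. By the proof of (a), the remaining strip contributes at most $Ck^2n\xi\pi(\xi)=O(\theta n^2/k)$ to each of the three counts.

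A finite cluster with a $2R$-arm is surrounded by a closed dual circuit of diameter at least $2R$. By (A2), $\mathbb E_pN=n^2(\theta+O(ne^{-ck}))$. The error is negligible because $\theta\ge cn^{-1/2}$. Now split $N$ over $M\asymp(n/R)^2\ge k^4$ squares of side $R$. The terms form a bounded number of independent families. By (A4) and the triangle inequality, each has subexponential norm at most $Ck^2s(\xi)\le C\theta R^2$. Bernstein's inequality gives
\[
\PP_p\big(|N-\mathbb E_pN|>\theta n^2/k\big)\le Ce^{-cM/k^2}\le Ce^{-ck^2}.
\]
Finally, by (a), every other cluster has size at most $Ck^3s(\xi)=O(\theta n^2/k^3)$.

\medskip\noindent
(d) By monotonicity we may assume $r\le\xi(p)$. Apply (A5) and Chernoff's bound to $\lfloor n/r\rfloor\ge k$ disjoint squares along one side of the box, and to $\lfloor n/r\rfloor^2$ disjoint squares in the box.

\medskip\noindent
(e) Take $\lfloor R/(3r)\rfloor^2$ disjoint squares of side $3r$ in $\Lambda(R)$. In each, with probability at least $c$, the central square of side $r$ satisfies (A5) and is surrounded by a closed dual circuit. Apply Chernoff's bound again.
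\end{proof}

\subsection{Cutting and joining clusters}

The recursion in the next proof is that of the ``surgeon's lemma'' of \cite{CF}. The second item rests on a classical argument from critical first-passage percolation \cite{CCD}.

\begin{lemma}\label{Lcut}
The following properties are likely.
\begin{itemize}
\item[(a)] Every cluster $G$ of diameter at most $k^3\ell$ can be \emph{trimmed}: for $z\in G$ and $1\le j\le|G|$, closing at most $Ck^7$ edges of $G$ leaves $z$ in a cluster of size exactly $j$.
\item[(b)] For $R\le\ell/k$, any two vertices of $\Lambda(R)$ are joined in $\Lambda(n)$ by a path with at most $Ck^2$ closed edges.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $B$ be a square of side $r\le\ell$. By (A1) and the FKG inequality, $B$ is connected to the outside of the concentric square of side $3r$ with probability at most $1-c$. By the BK inequality, $k$ edge-disjoint connections exist with probability at most $(1-c)^k$. By Menger's theorem, it is thus likely that every such square meeting $\Lambda(n)$ has a \emph{cut}: a set of at most $k$ edges whose closure destroys the connection.

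Cover $G$ by $O(k^6)$ squares of side $r=\ell$ and close the edges of $G$ in their cuts. The resulting pieces have diameter at most $3r$. Order them as $G_1\ni z,G_2,\dots$, so that each is linked to an earlier one by an edge which we have just closed. Let $i$ be the first index with $|G_1|+\dots+|G_i|\ge j$, and reopen one linking edge for each of $G_2,\dots,G_i$.

It remains to trim $G_i$ to size $j-|G_1|-\dots-|G_{i-1}|$ around the endpoint of its linking edge (around $z$ if $i=1$). We repeat the procedure in $G_i$ with squares of side $\lceil r/2\rceil$, of which a bounded number suffice. After $O(\ln n)$ rounds, each closing $O(k)$ edges, the current piece has bounded size. We then keep only a subtree of the required size.

\medskip\noindent
(b) Consider a rectangle as in (A1). If every lengthwise crossing has at least $k$ closed edges, planar duality gives $k$ edge-disjoint closed dual crossings in the other direction. By (A1) and the BK inequality, this has probability at most $(1-c)^k$. So it is likely that all these rectangles in $\Lambda(n)$ have a lengthwise crossing with fewer than $k$ closed edges.

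Four such crossings form a circuit around $\Lambda(R)$, within distance $O(R)$ of it. For $x\in\Lambda(R)$, use the rectangles $x+[0,2^{i+1}]\times[0,2^i]$ for even $i$ and $x+[0,2^i]\times[0,2^{i+1}]$ for odd $i$. Consecutive crossings intersect, and $O(\ln n)$ of them lead from within one step of $x$ to the circuit.
\end{proof}

On the events of lemmas \ref{Ltyp} and \ref{Lcut}, every cluster can be trimmed, except possibly the giant when $p$ is high.

\subsection{Lower bound on the partition function}

\begin{lemma}\label{LZ}
In the three cases, $Z_n\ge\exp(-(\ln n)^C)$ for large $n$.
\end{lemma}
\begin{proof}
Take $D=2$, and let $m$ be as in lemma \ref{Lthin}.

\step{Choice of the parameter:}
For $h\in\{0,2m\}$, let $t_h$ be the largest integer $t\ge1$ such that
\[
\PP_{\varphi_n(t-1)}(F_n\ge t-h)\ge1/2,
\]
and put $q_h=\varphi_n(t_h)$. Then $q_0\ge q_{2m}$. Since $h=o(n^a)$, lemmas \ref{Lsub} and \ref{Lsuper} show that $q_h\to1/2$, so $t_h\sim n^a\ln2$.

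Fix $h$ and write $t=t_h$ and $p=q_h$. Maximality gives $\PP_p(F_n\le t-h)\ge1/2$, and lemma \ref{Lthin} gives $\PP_p(F_n\ge t-h)\ge c$. Take two independent configurations and turn the first into the second, one edge at a time. Every intermediate configuration has law $\PP_p$. With probability at least $c/2$, the value of $F_n$ goes from at least $t-h$ to at most $t-h$. Hence some edge $e$ satisfies
\[
\PP_p\big(F_n(\omega_e)\le t-h\le F_n(\omega^e)\big)\ge cn^{-2}.
\]
This event does not depend on the state of $e$. So, with probability at least $cn^{-2}$, the configuration $\omega$ has the properties of lemmas \ref{Ltyp} and \ref{Lcut} and satisfies
\begin{equation}\label{pivot}
F_n(\omega)\le t-h\le F_n(\omega^e).
\end{equation}
We show that, for a suitable $h$, changing at most $k^C$ edges of any such $\omega$ yields $F_n=t$. Since $Z_n\ge\PP_p(F_n=t)$, lemma \ref{Lflip} will then conclude the proof. We may assume that $F_n(\omega)<t$.

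\step{Cases $(i)$ and $(ii)$:}
Here $h=0$. In case $(i)$, the edge $e$ joins two clusters $G,G'$ with $|G|,|G'|<t\le|G|+|G'|$. One of them, say $G'$, is not the giant. Trim it to size $t-|G|$ around its endpoint of $e$, and open $e$.

In case $(ii)$, the edge $e$ joins $\Mn$ to a cluster which does not touch the boundary, and so is not the giant. Trim it in the same way to size $t-F_n(\omega)$, and open $e$.

\step{Case $(iii)$, when only the giant counts:}
In case $(iii)$, opening an edge increases $F_n$ by less than $2m$. So \eqref{pivot} gives $F_n(\omega)\ge t-4m>0$. Suppose first that
\begin{equation}\label{regime}
q_{2m}>1/2\qquad\text{and}\qquad\xi(q_{2m})\le(n\wedge\ell_n^-)/k^3 .
\end{equation}
The same then holds for $q_0$, and we take $h=0$. The parameter $p$ is high. By \eqref{growth}, every cluster other than the giant has size at most $Ck^3s(\xi)\le Ck^{-3/2}m<m/2$. Hence $B_n^b$ is the giant, and $e$ joins it to another cluster. Trim that cluster to size $t-F_n(\omega)$ and open $e$.

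\step{Case $(iii)$, a supply of small clusters:}
If \eqref{regime} fails, we take $h=2m$. We claim that $\ell\ge\ell_n^-/k^5$. If $p$ is high, this follows from the failure of \eqref{regime}. If not, $F_n(\omega)>0$ and lemma \ref{Ltyp}(a),(b) give $m\le Ck^7s(\ell)$, and the claim follows from \eqref{growth}.

Put $R=\lfloor\ell_n^-/k^6\rfloor\le\ell/k$ and $r=\lfloor\ell_n^-/k^{13/\alpha}\rfloor$. Select $\lceil c(R/r)^2\rceil\le k^C$ clusters as in lemma \ref{Ltyp}(e). Each has size at most $Cks(r)<m$, so none is counted in $F_n(\omega)$. By (A3), their total size is at least
\[
cR^2\pi(r)\ge ck^{-12}k^{13}s(\ell_n^-)\ge4m .
\]
By lemma \ref{Lcut}(b), some connected subgraph $\Gamma$ of the box meets all of them and has at most $k^C$ closed edges.

\step{Case $(iii)$, reaching the exact value:}
Start from one cluster meeting $\Gamma$. As long as the current cluster does not contain all the vertices of $\Gamma$, open an edge of $\Gamma$ which leaves it. Each step attaches one more cluster of $\omega$. At the end, $F_n\ge F_n(\omega)+4m\ge t$.

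Consider the first step after which $F_n\ge t$. Just before it, $F_n>t-2m\ge F_n(\omega)$. Thus $F_n$ has already increased, which means that the current cluster has at least $m$ vertices. This step therefore attaches a cluster $G$ with $|G|<m$, and increases $F_n$ by exactly $|G|$. Since $F_n(\omega)>0$, the cluster $G$ is not the largest, so it is not the giant. Trimming $G$ around its point of attachment before this step gives $F_n=t$.
\end{proof}

\subsection{Proof of the result on the convergence speed}

\begin{proof}[Proof of theorem \ref{T2}]
Choose $D$ larger than the exponent in lemma \ref{LZ}. Sum over the values of $F_n$ as in \eqref{law}. The $\mu_n$-probability that $p_n\in[1/4,3/4]$ and that a property of lemma \ref{Ltyp} fails at $p=p_n$ is at most $(n^2+1)e^{-ck}/Z_n$, which tends to $0$. By theorem \ref{T1}, $p_n\to1/2$ in probability. We may therefore assume that all these properties hold with $p=p_n$, and that
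\begin{equation}\label{self}
F_n=n^a\ln(1/p)\sim n^a\ln2 .
\end{equation}

\step{An alternative:}
At least one of the following statements holds:
\[
\text{(I)}\quad p\text{ is high and }F_n=(1+O(1/k))\,\theta(p)n^2;\qquad\qquad\text{(II)}\quad\ell\ge\ell_n^-/k^9 .
\]
Indeed, if $p$ is not high, then \eqref{self} and lemma \ref{Ltyp}(a),(b) give respectively
\[
n^a\le Ck^7s(\ell),\qquad n^a\le Ck^4n\ell\pi(\ell),\qquad n^b\le Ck^7s(\ell),
\]
and (II) follows from \eqref{growth}. If $p$ is high, lemma \ref{Ltyp}(c) gives (I), except in case $(iii)$ when a cluster other than the giant has size at least $n^b$. In that event $n^b\le Ck^7s(\ell)$ again.

Under (I) we have $\pi(\xi(p))\asymp\theta(p)\asymp n^{a-2}\asymp\pi(\ell_n^+)$, so $\xi(p)\asymp\ell_n^+$ by (A3). Together with (II), this proves the general lower bound on $\xi(p_n)$.

\step{Convergence from above:}
Assume that $\ell_n^+\le n^{-\delta}\ell_n^-$ and that (II) holds. Then $r=\lceil n^{\delta/2}\ell_n^+\rceil$ satisfies $r\le\ell$ and $r\le2n^{-\delta/2}\ell_n^-$. Apply lemma \ref{Ltyp}(a). The clusters of diameter less than $2r$ contribute at most $Cks(r)$ to $F_n$ in case $(i)$, and at most $Cknr\pi(r)$ in case $(ii)$. They contribute nothing in case $(iii)$, because $Cks(r)<n^b$. Adding the larger clusters, we get
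\[
F_n\le Ckn^2\pi(r)\le Ckn^{a-\alpha\delta/2},
\]
which contradicts \eqref{self}. So (I) holds, and item (a) follows from \eqref{self}.

\step{Convergence from below:}
Assume that $\ell_n^-\le n^{-\delta}\ell_n^+$. By (A3), $n^2\pi(\ell_n^-)\ge cn^{a+\alpha\delta}$. Comparing with the definition of $\ell_n^-$, we find $\ell_n^-\le Cn^{1-\alpha\delta/2}$. Let $r=M\ell_n^-$, where $M$ is a large fixed integer. Then $r\le n/k$ for large $n$.

Suppose that $p\ge1/2$ or $\xi(p)\ge r$. In cases $(i)$ and $(ii)$, lemma \ref{Ltyp}(d) and \eqref{growth} give $F_n\ge cM^{1/2}n^a$. In case $(iii)$, we have $cs(r)\ge n^b$ for large $M$, so $F_n\ge cn^2\pi(r)\ge cM^{-1/2}n^{a+\alpha\delta}$. For large $M$ and $n$, each of these bounds contradicts \eqref{self}. Hence $p<1/2$ and $\xi(p)<M\ell_n^-$, which is item (b).
\end{proof}

\end{document}
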